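\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}

\newtheorem*{Theo}{Theorem}
\newtheorem*{Coro}{Corollary}
\newtheorem*{Propo}{Proposition}
\newtheorem*{Lemm}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cH{\mathcal{H}}
\def\cC{\mathcal{C}}
\def\B{\mathbf{B}}
\def\GG{\mathbf{\Gamma}}
\def\tG{\widetilde{G}}
\def\ii{\mathrm{i}}
\def\eps{\varepsilon}
\def\elaw{\stackrel{d}{=}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Free infinite divisibility of HCM densities]{Free infinite divisibility of hyperbolically completely monotone densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Beta distribution; Cauchy transform; Free infinite divisibility; Free regular law; Generalized stable law; Hyperbolic complete monotonicity; Size-bias.}

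\subjclass[2020]{30C55; 45D05; 46L54; 60E07}

\begin{abstract}
We consider Bondesson's class of hyperbolically completely monotone densities, all of which are infinitely divisible in the classical sense. We show that such a density is freely infinitely divisible if and only if its argument along the negative half-line never belongs to $(-\pi/2,\pi/2)$. This answers, for the whole class, Hasebe's question of which infinitely divisible laws are freely infinitely divisible. Together with the Beta product method of Jedidi, Simon and Wang, the criterion decides the question for the infinitely divisible solutions of the Beta contraction equation and for their inverses, whose densities are not explicit in general. We also determine the free regular members of the class.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

This paper deals with the probability densities on $(0,\infty)$ of the form
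\begin{equation}
\label{Canon}
f(x)\,=\,C\,x^{\beta-1}h_1(x)\,h_2(1/x),\qquad h_j(x)\,=\,\exp\Big(-\kappa_j x-\int_{[1,\infty)}\log(1+x/t)\,\mu_j(dt)\Big),
\end{equation}
where $C>0$, $\beta\in\RR$, $\kappa_j\ge 0$ and $\mu_j$ is a positive measure integrating $1/t$. These are exactly the hyperbolically completely monotone (HCM) densities, and we write $X\in\cH$ when the random variable $X$ has such a density. Every $X\in\cH$ is infinitely divisible. The class $\cH$ is closed under independent products, under powers $X^q$ with $|q|\ge 1$, and under non-degenerate weak limits. We refer to Chapter 5 in \cite{Bond} for these facts. Our purpose is to find the members of $\cH$ which are also infinitely divisible for the free additive convolution.

The answer depends on a single function. By Fubini's theorem, (\ref{Canon}) can be written
\begin{equation}
\label{Phase}
\log f(z)\;=\;C'\,-\,\kappa_1 z\,-\,\frac{\kappa_2}{z}\,+\int_0^\infty\Big(\frac{1}{1+t}-\frac{1}{z+t}\Big)\,\theta(t)\,dt,
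\end{equation}
where
$$\theta(t)\;=\;\beta-1-\mu_1([1,t])+\mu_2([1,1/t)),\qquad t>0,$$
is non-increasing, right-continuous and integrable against $(1+t)^{-2}dt$. This formula extends $f$ to a zero-free holomorphic function on $\CC\setminus(-\infty,0]$. At every continuity point of $\theta$, the number $\pi\theta(t)$ is the boundary value $\im\log f(-t+\ii 0)$, so that $\theta$ is determined by $f$. We call $\theta$ the {\em phase} of $f$.

Let $\CC^+$ and $\CC^-$ be the open upper and lower half-planes, and let
$$G(z)\;=\;\EE\Big[\frac{1}{z-X}\Big]$$
be the Cauchy transform of $X$. By a theorem of Bercovici and Voiculescu \cite{BV}, the law of $X$ is freely infinitely divisible (FID) if and only if there is a holomorphic function $Z$ on $\CC^-$ such that
\begin{equation}
\label{BV}
Z(G(z))\,=\,z\quad\mbox{for $z\in\CC^+$}\qquad\mbox{and}\qquad\im Z(w)\,\le\,\im\,(1/w)\quad\mbox{for $w\in\CC^-$.}
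\end{equation}
The FID laws form a weakly closed set, see Theorem 5.13 in \cite{BT}.

After proving that the Gaussian law is FID, Belinschi, Bo\.zejko, Lehner and Speicher \cite{BBLS} wondered whether this was an accident or an instance of a general theory. Hasebe \cite{H14} then asked which classically infinitely divisible laws are FID. Let us review some known cases in the class $\cH$. Throughout, $\GG_c$ and $\B_{a,b}$ denote the standard Gamma and Beta random variables, and all factors in a product are independent.

\begin{itemize}

\item The variable $\GG_c$ has constant phase $c-1$. By \cite{H14}, it is FID for $c\le 1/2$ and for $c\ge 3/2$, and it is not FID for $c=1$ and for $c$ in a certain union of subintervals of $(1/2,3/2)$. The same paper shows that $\GG_c^{-1}$ is always FID.

\item The quotient $\GG_c/\GG_d$ has phase $c-1$ on $(0,1)$ and $-1-d$ on $[1,\infty)$. It is FID for $c\le 1/2$ and for $c\ge 3/2$, again by \cite{H14}. In both examples, the positive results rest on a first order differential equation for $G$.

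\item The closest result to ours is Theorem 3.1 in \cite{H16}. It states that $X\in\cH$ is FID when $\kappa_1=\kappa_2=0$ and $-3/2\le\theta\le-1/2$, under an additional logarithmic moment condition on $d\theta$. It also covers the scale mixtures of the powers $X^q$, $|q|\ge 1$, extending a result of \cite{AH16} on Boolean stable laws. These assumptions force $\EE[X^{1/2}]=\EE[X^{-1/2}]=\infty$, and the problem of weakening them is left open in Section 3.1 of \cite{H16}.

\end{itemize}

Our main result gives the exact condition.

\begin{Theo}
A random variable $X\in\cH$ with phase $\theta$ is freely infinitely divisible if and only if
\begin{equation}
\label{Crit}
|\theta(t)|\;\ge\;\frac12\qquad\mbox{for every $t>0$.}
\end{equation}
\end{Theo}

Since $\theta$ is monotone, (\ref{Crit}) means that either $\theta\le-1/2$ everywhere, or $\theta\ge 1/2$ everywhere, or $\theta$ jumps over the interval $(-1/2,1/2)$ at one point. The parameters $\kappa_1$ and $\kappa_2$ play no role.

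For the if part, we follow the scheme of \cite{BBLS, H14}. One continues $G$ through the positive half-line and shows that this continuation has no critical value in $\CC^-$ on a suitable domain. There is no first order equation for $G$ in our setting, and we replace it by a deformation argument. When the density term in the continuation is multiplied by a growing parameter, a critical point with value in $\CC^-$ is driven to a non-real critical point of $f$, and an HCM density has no such point. For the only if part, we compare the argument of $f$ with that of $w$ along $Z(w)$, as $w\to\infty$.\\

The Theorem allows us to carry over to free probability the method of Jedidi, Simon and Wang \cite{JSW}, which is the starting point of this paper. They study the density solution to ${\rm I}^\alpha_{0+}f=x^mf$ without computing it. The first order equation for its Mellin transform is solved by an infinite product of Beta variables. When $m\le 2\alpha$, a Gamma factor is split off this product and a lemma of Bosch and Simon \cite{BS} places the law in $\cH$, which settles its classical infinite divisibility. The same route now settles free infinite divisibility, because the features of the phase needed in (\ref{Crit}) can be read from the product and from the underlying integral equation.

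To be precise, for $a,b,r>0$ consider the a.s. convergent product
\begin{equation}
\label{Prod}
T_{a,b,r}\;=\;\prod_{n=0}^\infty\Big(\frac{a+b+rn}{a+rn}\Big)\B_{a+rn,b}.
\end{equation}
It has a finite moment of order $s$ if and only if $s>-a$. Up to scale, it is the solution to the random contraction equation
\begin{equation}
\label{RCE}
T\;\elaw\;\B_{a,b}\times\hat T_r,
\end{equation}
where $\hat T_r$ is the size-bias of order $r$ of $T$, see Section 3 in \cite{Pk}. By Remark 1 (a) in \cite{JSW}, the variable $T_{a,b,r}$ is infinitely divisible if and only if $b\ge r$, and it is then in $\cH$. For $b=r$ it is a multiple of $\GG_a$. The generalized stable variable $X_{m,\alpha}$ of \cite{Sch, Pk, JSW} is a multiple of the inverse of $T_{m-\alpha,\alpha,m-\alpha}$.

\begin{Coro}
{\em (a)} Let $b_1,\ldots,b_n>0$ and $0<c<\min(a_1,\ldots,a_n)$. The product $\GG_c\times\B_{a_1,b_1}\times\cdots\times\B_{a_n,b_n}$ is FID if and only if
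$$c\,\le\,\frac12\qquad\mbox{or}\qquad c\,\ge\,\frac32+b_1+\cdots+b_n.$$

{\em (b)} Let $b>r$. Then $T_{a,b,r}$ is FID if and only if $a\le 1/2$, and $T_{a,b,r}^{-1}$ is never FID. In particular, for $\alpha<m<2\alpha$ the variable $X_{m,\alpha}$ is not FID, and $X_{m,\alpha}^{-1}$ is FID if and only if $m-\alpha\le 1/2$.
\end{Coro}

Our last result concerns free subordinators. An FID law on $[0,\infty)$ is called {\em free regular} if all its free convolution powers live on $[0,\infty)$. Contrary to the classical situation, this is not automatic, see \cite{AHS}. In the class $\cH$, the property can be checked on the real line.

\begin{Propo}
A random variable $X\in\cH$ with density $f$ is free regular if and only if $x\mapsto\sqrt{x}\,f(x)$ is non-increasing on $(0,\infty)$.
\end{Propo}

The three statements are proved in Section 2. In Section 3 we apply them to the generalized inverse Gaussian, generalized Gamma and lognormal laws, we discuss some closure properties, and we indicate what is not covered.

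\section{Proofs}

We first record some consequences of (\ref{Canon}) and (\ref{Phase}). The letter $C$ stands for positive constants which may change from line to line. Set $\rho(z)=zf'(z)/f(z)$. For $x>0$, one has
\begin{equation}
\label{Rho}
\rho(x)\;=\;-\kappa_1x\,+\,\frac{\kappa_2}{x}\,+\int_0^\infty\frac{\theta(xs)}{(1+s)^2}\,ds.
\end{equation}
Hence $\rho$ is non-increasing, that is $\log f$ is a concave function of $\log x$. The integral in (\ref{Rho}) tends to $\theta(0+)$ at zero and to $\theta(\infty)$ at infinity. It is ${\rm o}(1/x)$ at zero and ${\rm o}(x)$ at infinity, by dominated convergence. Integrating, we obtain
\begin{equation}
\label{Ends}
\begin{array}{lll}
-x\log f(x)\,\to\,\kappa_2,\quad & \dfrac{\log f(x)+\kappa_2/x}{\log x}\,\to\,\theta(0+)\quad & \mbox{as $x\to 0$,}\\[3mm]
-x^{-1}\log f(x)\,\to\,\kappa_1,\quad & \dfrac{\log f(x)+\kappa_1x}{\log x}\,\to\,\theta(\infty)\quad & \mbox{as $x\to\infty$.}
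\end{array}
\end{equation}

For $z\in\CC^-$ and $y=-\im z$, the argument $A(z)=\im\log f(z)$ is given by
\begin{equation}
\label{Arg}
A(z)\;=\;\kappa_1y\,-\,\frac{\kappa_2\,y}{|z|^2}\,-\int_0^\infty\frac{y\,\theta(t)}{|z+t|^2}\,dt,\qquad\mbox{and}\qquad\int_0^\infty\frac{y\,dt}{|z+t|^2}\,\le\,\pi.
\end{equation}

Finally, the function $G$ is holomorphic on $\CC\setminus[0,\infty)$, real on $(-\infty,0)$, and has positive imaginary part on $\CC^-$. By the Plemelj formula, its restriction to $\CC^+$ continues through $(0,\infty)$ to a holomorphic function $\tG$ on $\CC\setminus(-\infty,0]$, with
\begin{equation}
\label{Cont}
\tG\,=\,G-2\pi\ii f\quad\mbox{on $\CC^-$}\qquad\mbox{and}\qquad\im\tG\,=\,-\pi f\quad\mbox{on $(0,\infty)$.}
\end{equation}
In particular,
\begin{equation}
\label{Pos}
z\in\CC^-\;\mbox{ and }\;\im\tG(z)\le 0\quad\Longrightarrow\quad\re f(z)>0.
\end{equation}

\subsection{Proof of the Theorem}

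\subsubsection{The only if part}

Let $X\in\cH$ be FID and let $Z$ be as in (\ref{BV}). We first show that
\begin{equation}
\label{Slit}
Z(\CC^-)\,\subset\,\CC\setminus(-\infty,0]\qquad\mbox{and}\qquad\tG(Z(w))\,=\,w\quad\mbox{for $w\in\CC^-$.}
\end{equation}
We use a known fact, see \cite{BB}: if $z=Z(w)\in\CC^+$, then $w=G(z)$. Indeed, the map $\zeta\mapsto z+\zeta-Z(1/\zeta)$ sends $\CC^+$ into $\{\im\zeta\ge\im z\}$, so that it has at most one fixed point by the Schwarz-Pick lemma, and it fixes both $1/w$ and $1/G(z)$.

Suppose that $Z(w)=x<0$. Since $Z$ is open, there are $w_n\to w$ with $Z(w_n)\in\CC^+$. Then $w_n=G(Z(w_n))\to G(x)\in\RR$, which is absurd. Hence $Z$ omits $(-\infty,0)$, and also $0$ by openness. The identity $\tG\circ Z={\rm Id}$ holds on the open set $G(\CC^+)$, and thus on $\CC^-$. This proves (\ref{Slit}).

We will need two consequences of (\ref{Slit}). The domain $Z(\CC^-)$ contains $\CC^+$, and $\im\tG<0$ on it. Every point of $Z(\CC^-)\cap\CC^-$ is joined to $(0,\infty)$ by a path in this set, along which $\re f>0$ by (\ref{Pos}). Since $A$ vanishes on $(0,\infty)$, we get
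\begin{equation}
\label{Branch}
|A|\,<\,\pi/2\qquad\mbox{on $Z(\CC^-)\cap\CC^-$.}
\end{equation}
Moreover, $Z^{-1/2}$ has positive real part on $\CC^-$, so that the Herglotz representation gives
\begin{equation}
\label{Herg}
|Z(w)|^{-1/2}\;\le\;C\,\frac{1+|w|^2}{|\im w|},\qquad w\in\CC^-.
\end{equation}

Assume now that (\ref{Crit}) fails. By right-continuity, there exist $0<t_1<t_2$ and $0<\omega_0<\omega<\pi/2$ such that $\pi|\theta|\le\omega_0$ on $[t_1,t_2]$. By monotonicity,
\begin{equation}
\label{Window}
\pi\theta\,\ge\,-\omega_0\quad\mbox{on $(0,t_2]$}\qquad\mbox{and}\qquad\pi\theta\,\le\,\omega_0\quad\mbox{on $[t_1,\infty)$.}
\end{equation}
Fix $\eta\in(\omega_0/\pi,1/2)$. By (\ref{Rho}) we have $\rho>-\eta$ near zero. We also have $\rho<-1$ near infinity, since $\rho$ is non-increasing and $f$ is integrable. Therefore
$$f(x)\;\le\;Cx^{-\eta},\qquad x>0.$$

This bound extends to a sector. Each $h_j$ in (\ref{Canon}) is the Laplace transform of a probability measure, so that for $|\arg z|\le\pi/3$,
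$$|f(z)|\;\le\;C\,|z|^{\beta-1}\,h_1\Big(\frac{|z|}{2}\Big)\,h_2\Big(\frac{1}{2|z|}\Big).$$
The right-hand side is at most $Cf(2|z|)$ if $|z|\le 1$, and at most $Cf(|z|/2)$ if $|z|\ge 1$. Hence $|f(z)|\le C|z|^{-\eta}$ in this sector.

Next, $|\im G|$ is a multiple of the Poisson integral of $f$. The Poisson integral of $s^{-\eta}{\bf 1}_{\{s>0\}}$ at a non-real point $z$ equals $|z|^{-\eta}\sin(\eta(\pi-|\arg z|))/\sin(\pi\eta)$, so that $|\im G(z)|\le C|z|^{-\eta}$. For $|\arg z|\ge\pi/3$ and $s>0$ one has $|z-s|\ge(|z|+s)/2$, which gives $|G(z)|\le C|z|^{-\eta}$ there. Together with (\ref{Cont}), this shows
\begin{equation}
\label{Bounds}
\begin{array}{ll}
|\im\tG(z)|\,\le\,C|z|^{-\eta} & \quad\mbox{if $-\pi/3\le\arg z<\pi$,}\\[1mm]
|\tG(z)+2\pi\ii f(z)|\,\le\,C|z|^{-\eta} & \quad\mbox{if $-\pi<\arg z<-\pi/3$.}
\end{array}
\end{equation}

Let $w\to\infty$ in the cone $\cC=\{|\arg(\ii w)|\le\omega\}\subset\CC^-$. By (\ref{Herg}), we have $|Z(w)|^{-\eta}={\rm O}(|w|^{2\eta})={\rm o}(|w|)$, whereas $|\im w|\ge|w|\cos\omega$. By (\ref{Slit}), the point $Z(w)$ must eventually lie in the second region of (\ref{Bounds}), and $2\pi f(Z(w))=\ii w\,(1+{\rm o}(1))$. Taking (\ref{Branch}) into account, we obtain
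\begin{equation}
\label{Limit}
|f(Z(w))|\,\to\,\infty\qquad\mbox{and}\qquad A(Z(w))-\arg(\ii w)\,\to\,0,
\end{equation}
uniformly as $w\to\infty$ in $\cC$. In particular, all cluster points of $Z(w)$ belong to $(-\infty,0]\cup\{\infty\}$.

Choose $t_*\in(t_1,t_2)$ at which the monotone function $\theta$ is differentiable. For $|z|=t_*$, one has $|z+t|\ge|t-t_*|$ and
$$\int_0^\infty\Big|\frac{1}{1+t}-\frac{1}{z+t}\Big|\,|\theta(t)-\theta(t_*)|\,dt\;\le\;(1+t_*)\int_0^\infty\frac{|\theta(t)-\theta(t_*)|}{(1+t)\,|t-t_*|}\,dt\;<\;\infty.$$
A constant phase $\theta(t_*)$ contributes $\theta(t_*)\log z$ to (\ref{Phase}), so that $f$ is bounded on $\{z\in\CC^-,\,|z|=t_*\}$. By (\ref{Limit}), for $R$ large the connected set $Z(\cC\cap\{|w|\ge R\})$ avoids this half-circle. There are two cases.

\begin{itemize}

\item This set lies in $\{|z|>t_*\}$. Take $w_n\to\infty$ with $\arg(\ii w_n)=-\omega$, such that $z_n=Z(w_n)$ converges to a point of $(-\infty,-t_*]\cup\{\infty\}$. In (\ref{Arg}), the first term is non-negative, while the second term and the integral over $(0,t_1)$ tend to zero along $z_n$. By (\ref{Window}) we deduce $\liminf A(z_n)\ge-\omega_0$. But $A(z_n)\to-\omega$ by (\ref{Limit}).

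\item This set lies in $\{|z|<t_*\}$. Take $w_n\to\infty$ with $\arg(\ii w_n)=\omega$, such that $z_n=Z(w_n)$ converges to a point of $[-t_*,0]$. In (\ref{Arg}), the second term is non-positive, while the first term and the integral over $(t_2,\infty)$ tend to zero along $z_n$. By (\ref{Window}) we deduce $\limsup A(z_n)\le\omega_0$. But $A(z_n)\to\omega$ by (\ref{Limit}).

\end{itemize}
Both cases are impossible, and hence (\ref{Crit}) holds. \qed

\subsubsection{The if part for finite products}

In this paragraph we suppose that
\begin{equation}
\label{Fin}
f(z)\;=\;C\,z^q\prod_{j=1}^n(z+t_j)^{-\gamma_j},\qquad t_j,\gamma_j>0,
\end{equation}
and that the phase $\theta(t)=q-\sum_{t_j\le t}\gamma_j$ satisfies
\begin{equation}
\label{Strict}
\theta(0+)>2,\qquad\theta(\infty)<-2,\qquad|\theta|>1/2.
\end{equation}
Let $\tau$ be the point where $\theta$ changes sign, and set
$$E\;=\;\{z\in\CC^-,\ |A(z)|<\pi/2\}.$$
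As $z\to-t<0$ in $\CC^-$, the cluster values of $A(z)=q\arg z-\sum\gamma_j\arg(z+t_j)$ lie between $-\pi\theta(t-)$ and $-\pi\theta(t)$. By (\ref{Strict}), this shows that
\begin{equation}
\label{Touch}
\overline{E}\cap(-\infty,0)\;\subset\;\{-\tau\}.
\end{equation}

The function $\rho(z)=q-\sum\gamma_jz/(z+t_j)$ is non-real off the real axis, so that $f'$ does not vanish on $\CC^-$. On $(0,\infty)$ one has $\rho'<0$. Hence $f'$ has a unique positive zero $x_0$, which is the global maximum of $f$, and $f''(x_0)<0$. As $z\to-\tau$, both $|f(z)|$ and $|f'(z)|$ tend to infinity. As $z\to 0$ or $z\to\infty$, one has $f(z)\to 0$ uniformly in the argument.

Extended by zero to $\RR$, the density $f$ has an integrable second derivative, so that its Fourier transform is integrable. It follows that $G$ extends continuously to each closed half-plane, vanishes at infinity, and has the real limit $-\EE[X^{-1}]$ at zero. From now on, on $(0,\infty)$ the letter $G$ denotes the holomorphic continuation from $\CC^-$. It has the form $G=h+\ii\pi f$ there, with $h$ real. For $z\in\CC^-$, we have
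$$G'(z)\;=\;\int_\RR\frac{f(x_0)-f(s)}{(z-s)^2}\,ds,$$
because $(z-s)^{-2}$ has zero integral over $\RR$. Letting $z\to x_0$ vertically, we get by dominated convergence
\begin{equation}
\label{Mode}
G'(x_0)\;=\;h'(x_0)\;>\;0.
\end{equation}

The following lemma is the main step.

\begin{Lemm}
If $z_0\in E$ and $\tG'(z_0)=0$, then $\im\tG(z_0)>0$.
\end{Lemm}

\begin{proof}
Suppose that $\im\tG(z_0)\le 0$, and consider
$$M\;=\;\frac{G'}{2\pi\ii f'}\qquad\mbox{and}\qquad K\;=\;G-\frac{G'f}{f'}\;=\;G-2\pi\ii Mf.$$
These functions are holomorphic on $\CC^-$ and meromorphic near $(0,\infty)$. By (\ref{Mode}), the function $M$ has a simple pole at $x_0$, and in particular it is not constant. On $(0,\infty)\setminus\{x_0\}$, the function $K=h-h'f/f'$ is real.

By (\ref{Cont}) we have $M(z_0)=1$. Near each point, a non-constant holomorphic function is a constant plus a power of a local coordinate. Hence there is a maximal continuous path $z:[1,\lambda_*)\to\CC^-$, with $1<\lambda_*\le\infty$, such that
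$$z(1)\,=\,z_0\qquad\mbox{and}\qquad M(z(\lambda))\,=\,\lambda.$$
This path is differentiable off a discrete set. It has no cluster point in $\CC^-$ as $\lambda\uparrow\lambda_*$. Indeed, at such a point we would have $M=\lambda_*<\infty$, the path would converge to it because the fibres of $M$ are discrete, and it could then be prolonged.

Introduce the continuous function
$$u(\lambda)\;=\;\frac{\im K(z(\lambda))}{\lambda}\;=\;\im\Big(\frac{G(z(\lambda))}{\lambda}\,-\,2\pi\ii f(z(\lambda))\Big).$$
When we differentiate the right-hand side, the terms containing $z'(\lambda)$ cancel since $G'=2\pi\ii\lambda f'$ along the path. Therefore
$$u'(\lambda)\;=\;-\,\frac{\im G(z(\lambda))}{\lambda^2}\;<\;0$$
off a discrete set. Since $u(1)=\im\tG(z_0)\le 0$, we have $u\le 0$ throughout, and $u\le-\delta$ near $\lambda_*$ for some $\delta>0$. Moreover,
$$2\pi\re f(z(\lambda))\;=\;\lambda^{-1}\im G(z(\lambda))-u(\lambda)\;>\;0,$$
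so that $A$ cannot reach $\pm\pi/2$ and the path stays in $E$. For $\lambda$ near $\lambda_*$, we have
\begin{equation}
\label{Trap}
2\pi\re f(z(\lambda))\,\ge\,\delta\qquad\mbox{and}\qquad\im K(z(\lambda))\,\le\,-\delta.
\end{equation}

Let $z_*\in\RR\cup\{\infty\}$ be a cluster point of the path as $\lambda\uparrow\lambda_*$. The first inequality in (\ref{Trap}) excludes $z_*=0$ and $z_*=\infty$. The second one excludes $z_*\in(0,\infty)\setminus\{x_0\}$. If $z_*<0$, then $z_*=-\tau$ by (\ref{Touch}). But $M\to 0$ at $-\tau$, whereas $M\ge 1$ on the path. We conclude that $z(\lambda)\to x_0$. Hence $\lambda_*=\infty$ and
$$\lambda\,(z(\lambda)-x_0)\;\longrightarrow\;\frac{G'(x_0)}{2\pi\ii f''(x_0)}\;=\;\ii\,\frac{G'(x_0)}{2\pi|f''(x_0)|}\cdot$$
By (\ref{Mode}), the limit belongs to $\CC^+$. This contradicts $z(\lambda)\in\CC^-$.
\end{proof}

The remainder of the argument is the covering scheme of Section 2.2 in \cite{H14}. Consider the open set
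$$U\;=\;\CC^+\,\cup\,(0,\infty)\,\cup\,\{z\in E,\ \im\tG(z)<0\},$$
which $\tG$ maps into $\CC^-$.

The derivative $\tG'$ does not vanish on $U$. On $U\cap\CC^-$, this is the Lemma. On $(0,\infty)$ we have $\tG'=h'-\ii\pi f'$, which is non-zero by (\ref{Mode}). On $\CC^+$ we use the classical argument for unimodal densities: an integration by parts gives
$$(z-x_0)\,G'(z)\;=\;\int_0^\infty\frac{(s-x_0)f'(s)}{z-s}\,ds,$$
and the right-hand side belongs to $\CC^+$ since $(s-x_0)f'(s)\le 0$.

The map $\tG:U\to\CC^-$ is also proper. To see this, let $z_n\in U$ be such that $\tG(z_n)\to w\in\CC^-$ and $z_n\to z_*$ in the Riemann sphere. We cannot have $z_*\in\{0,\infty\}$, because $\tG$ has a real limit at these points. We cannot have $z_*<0$ either. Indeed, $\tG$ has a real limit at $z_*$ from above, and if $z_n\in E$ infinitely often, then $z_*=-\tau$ and $\tG(z_n)\to\infty$ along this subsequence. Finally, if $z_*\in\CC^-$, then $|A(z_*)|\le\pi/2$ and $\re f(z_*)>0$ by (\ref{Pos}), so that $z_*\in E$. In all cases $z_*\in U$.

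A proper local homeomorphism onto a connected domain is a covering, and $\CC^-$ is simply connected. Hence $\tG$ maps the component of $U$ containing $\CC^+$ conformally onto $\CC^-$. Let $Z$ be the inverse map, which satisfies the first condition in (\ref{BV}). The second one is checked as in \cite{BBLS, AH13}. It is trivial when $\im Z(w)\le 0$. When $z=Z(w)\in\CC^+$, it is the inequality $\im z\le\im\,(1/G(z))$, valid for all Cauchy transforms of probability measures. Thus $X$ is FID. \qed

\subsubsection{The if part in general}

Suppose that (\ref{Crit}) holds. Let $R_n(s)=\sgn(s)(\lfloor n|s|\rfloor+1)/n$ and
$$\theta_n^0(t)\;=\;R_n\big(\theta(\min(\max(t,1/n),n))\big).$$
This is a non-increasing function taking finitely many values, with $1/2<|\theta_n^0|\le|\theta|+|\theta(1)|+1$, and $\theta_n^0\to\theta$ pointwise. Set
$$N_n\,=\,n+2+\sup|\theta^0_n|,\qquad\delta_n\,=\,\frac{\kappa_1}{N_n}+\frac{1}{N_n^2},\qquad\eps_n\,=\,\frac{\kappa_2}{N_n}+\frac{1}{N_n^2},$$
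and
$$\theta_n\;=\;\theta_n^0\,+\,N_n{\bf 1}_{(0,\eps_n)}\,-\,N_n{\bf 1}_{[1/\delta_n,\infty)}.$$
For $n$ large, $\theta_n$ is a non-increasing step function satisfying (\ref{Strict}). The function
$$f_n(x)\;=\;\exp\int_0^\infty\Big(\frac{1}{1+t}-\frac{1}{x+t}\Big)\theta_n(t)\,dt$$
is of the form (\ref{Fin}), so that after normalization it is an FID density. The two indicator functions contribute $\kappa_2(1-1/x)+{\rm o}(1)$ and $\kappa_1(1-x)+{\rm o}(1)$ to $\log f_n(x)$. By dominated convergence for $\theta_n^0$, we obtain $f_n\to Cf$ pointwise.

The functions $y\mapsto e^yf_n(e^y)$ are log-concave on $\RR$ and converge pointwise to a positive integrable function. The convergence is then locally uniform, and concavity provides a common bound $Ce^{-\eps|y|}$ for $n$ large. Hence $f_n\to Cf$ in $L^1(0,\infty)$. Since the set of FID laws is weakly closed, $X$ is FID. \qed

\begin{Rem}
By (\ref{Slit}), the function $Z$ is univalent for every FID member of $\cH$. Inside $\cH$, the FID laws therefore coincide with the a priori smaller class $\mathcal{UI}$ introduced in \cite{AH13}.
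\end{Rem}

\subsection{Proof of the Corollary}

We will use the following observation.
\begin{equation}
\label{NoJump}
\mbox{\em If $f$ is bounded on $\{z\in\CC^+,\ R^{-1}\le|z|\le R\}$ for all $R>1$, then $\theta$ is continuous.}
\end{equation}
Indeed, a jump of size $\gamma$ at $t_0$ produces in (\ref{Canon}) a factor $(1+z/t_0)^{-\gamma}$ or $(1+t_0/z)^{-\gamma}$, which blows up at $-t_0$. The modulus at $z$ of each other factor is at least its value at $|z|$. When $\theta$ is continuous, the criterion (\ref{Crit}) reduces to
\begin{equation}
\label{CritC}
\theta(0+)\,\le\,-\frac12\qquad\mbox{or}\qquad\theta(\infty)\,\ge\,\frac12\cdot
\end{equation}

\subsubsection{Part (a)}

Let $W$ be the product of the Beta variables and $\sigma=b_1+\cdots+b_n$. The density of $\GG_c\times W$ is
$$f(x)\;=\;\frac{x^{c-1}}{\Gamma(c)}\,\EE\big[W^{-c}e^{-x/W}\big].$$
It is HCM by Lemma 1 in \cite{BS}. The reason is that the expectation is a multiple of the Laplace transform of $\prod\B_{a_i-c,b_i}^{-1}$, which is a generalized Gamma convolution by Bondesson's product theorem \cite{B15}.

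Since $\EE[W^{-c}]<\infty$, we have $f(x)\sim Cx^{c-1}$ at zero. The variable $-\log W$ is a sum of independent terms whose densities behave like $Cs^{b_i-1}$ at zero. Hence $\PP[W^{-1}-1\le s]\sim Cs^\sigma$ as $s\to 0$, and $f(x)\sim Cx^{c-1-\sigma}e^{-x}$ at infinity. By (\ref{Ends}),
$$\theta(0+)\,=\,c-1\qquad\mbox{and}\qquad\theta(\infty)\,=\,c-1-\sigma.$$
The Mellin transform $\mathcal{M}(s)=\EE[(\GG_c\times W)^s]$ satisfies
$$\mathcal{M}(s+1)\prod_{i=1}^n(a_i+b_i+s)\;=\;\mathcal{M}(s)\,(c+s)\prod_{i=1}^n(a_i+s).$$
With $D=x\,d/dx$ and $k(x)=xf(x)$, this is the hypergeometric equation
$$\prod_{i=1}^n(a_i+b_i-D)\,(xk)\;=\;(c-D)\prod_{i=1}^n(a_i-D)\,k.$$
Its only singular points are zero and infinity, so that $f$ continues holomorphically across the negative half-line. We conclude by (\ref{NoJump}) and (\ref{CritC}). \qed

\subsubsection{Part (b)}

Write $T=T_{a,b,r}$ and let $f$ be its density. We recall from \cite{JSW} why $T\in\cH$. One has $\B_{a+rn,b}\elaw\B_{a+rn,r}\times\B_{a+r+rn,b-r}$. The product of the first factors over $n<N$ is distributed as $\B_{a,rN}$, and $rN\B_{a,rN}$ converges in law to $\GG_a$. Therefore
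\begin{equation}
\label{Split}
T_{a,b,r}\;\elaw\;\frac{\GG_a}{a}\times T_{a+r,b-r,r},
\end{equation}
which is a weak limit of multiples of the products in Part (a).

The moment of order $s$ of $T$ is finite exactly for $s>-a$. By (\ref{Ends}), this gives $\kappa_2=0$ and $\theta(0+)=a-1$. By (\ref{RCE}),
$$\frac{\EE[T^{s+r}]}{\EE[T^s]}\;=\;C\,\frac{\Gamma(a+b+s)}{\Gamma(a+s)}\;\sim\;C\,s^b\qquad\mbox{as $s\to\infty$,}$$
so that $\log\EE[T^{rn}]\sim b\,n\log n$. An exponential moment would imply $\log\EE[T^{rn}]\le(r+{\rm o}(1))\,n\log n$, which is false since $b>r$. Hence $\kappa_1=0$. All positive moments being finite, (\ref{Ends}) now yields $\theta(\infty)=-\infty$.

It remains to show that $\theta$ is continuous. Set $F(u)=e^{(1-a)u}f(e^u)$, a holomorphic function on the strip $|\im u|<\pi$. Written in terms of densities, (\ref{RCE}) is the Abel type equation
\begin{equation}
\label{Abel}
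F(u)\;=\;C\int_u^\infty(1-e^{u-v})^{b-1}e^{rv}F(v)\,dv,\qquad u\in\RR.
\end{equation}
Fix $u_0\in\RR$ and $L>0$, and consider the rectangle
$$Q\;=\;\{u_0-L<\re u<u_0,\ |\im u|<\pi\}.$$
For $u\in Q$, we give a meaning to the right-hand side of (\ref{Abel}) by integrating first along the segment from $u$ to $u_0$, and then along $(u_0,\infty)$. On this path $|e^{u-v}|<1$, so that the principal branch can be used and the two integrals are holomorphic in $u$. Hence (\ref{Abel}) holds on $Q$.

The integral over $(u_0,\infty)$ is bounded on $Q$, because $1-e^{u_0-v}\le|1-e^{u-v}|\le 2$ there. On the segment, $|1-e^{u-v}|$ is comparable to $|u-v|$, with constants depending only on $L$. Let $\Phi(s)$ be the value of $|F|$ at distance $s$ from $u_0$, on any segment joining $u_0$ to a point of $Q$. The function $\Phi$ is continuous and satisfies
$$\Phi(s)\;\le\;C\,+\,C\int_0^s(s-s')^{b-1}\Phi(s')\,ds',$$
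with $C$ independent of the segment. By iteration,
$$\Phi(s)\;\le\;C\sum_{k\ge 0}\frac{(C\,\Gamma(b)\,s^b)^k}{\Gamma(bk+1)}\cdot$$
Thus $F$ is bounded on $Q$. Since $u_0$ and $L$ are arbitrary, $\theta$ is continuous by (\ref{NoJump}).

By (\ref{CritC}), the variable $T$ is FID if and only if $a-1\le-1/2$. The density $x^{-2}f(1/x)$ of $T^{-1}$ has phase $-2-\theta(1/t)$. This phase decreases continuously from $+\infty$ to $-1-a$, so that $T^{-1}$ is not FID. The statements on $X_{m,\alpha}$ correspond to $a=r=m-\alpha$ and $b=\alpha$. \qed

\subsection{Proof of the Proposition}

We use two results from \cite{AHS}. First, an FID law on $(0,\infty)$ with $\EE[X^{-1}]=\infty$ is free regular, see Theorem 13 therein. Second, a free regular law has the L\'evy-Khintchine representation
\begin{equation}
\label{FR}
wZ(w)\;=\;1\,+\,d\,w\,+\int_0^\infty\Big(\frac{1}{1-wx}-1\Big)\,\nu(dx),
\end{equation}
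where $d\ge 0$ and $\nu$ is a positive measure on $(0,\infty)$ integrating $\min(1,x)$.

By (\ref{Rho}), the function $\sqrt{x}f(x)$ is non-increasing if and only if $\kappa_2=0$ and $\theta(0+)\le-1/2$. In this case $X$ is FID by the Theorem and $\EE[X^{-1}]=\infty$, so that $X$ is free regular.

Conversely, suppose that $X$ is free regular and that $\sqrt{x}f(x)$ is not non-increasing. By the Theorem, we have $\kappa_2>0$ or $\theta(0+)\ge 1/2$. Hence $\rho(0+)\ge 1/2$, and $w_0=G(0-)=-\EE[X^{-1}]$ is finite. By (\ref{FR}), the function $Z$ extends holomorphically to $\CC\setminus[0,\infty)$, and $wZ(w)$ is real and strictly increasing on $(-\infty,0)$. By continuity we have $Z(G(x))=x$ for $x<0$, and thus $Z(w_0)=0$. It follows that $Z(w)>0$ for $w<w_0$. For such $w$, passing to the limit in (\ref{Slit}) gives $\tG(Z(w))=w\in\RR$. This is impossible, since $\im\tG=-\pi f<0$ on $(0,\infty)$. \qed

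\section{Further remarks}

\subsection{Some classical laws}

\subsubsection{Generalized inverse Gaussian laws}

The density $Cx^{p-1}e^{-\kappa_1x-\kappa_2/x}$, with $\kappa_1,\kappa_2>0$ and $p\in\RR$, has constant phase $p-1$. It is therefore FID if and only if
$$p\,\le\,\frac12\qquad\mbox{or}\qquad p\,\ge\,\frac32\cdot$$
In particular, the inverse Gaussian law ($p=-1/2$) and its reciprocal ($p=1/2$) are FID. By the Proposition, none of these laws is free regular.

\subsubsection{Powers}

Let $X\in\cH$ and $|q|>1$. The density $g(x)=|q|^{-1}x^{1/q-1}f(x^{1/q})$ of $X^q$ is holomorphic for $|\arg x|<\pi|q|$, so that its phase is continuous by (\ref{NoJump}). Since $\log f(x)={\rm O}(x+1/x)$, it follows from (\ref{Ends}) that $\kappa_1=\kappa_2=0$ for $g$. Integrability then forces $\theta(\infty)\le-1$. By (\ref{CritC}) and the Proposition, we obtain
$$X^q\mbox{ is FID}\quad\Longleftrightarrow\quad X^q\mbox{ is free regular}\quad\Longleftrightarrow\quad\sqrt{x}\,g(x)\mbox{ is non-increasing.}$$
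Here are three consequences.

\begin{itemize}

\item For $q>1$, the variable $\GG_c^q$ is FID if and only if $q\ge 2c$. Thus a Weibull law with shape parameter $k<1$ is FID if and only if $k\le 1/2$. If $N$ is a standard Gaussian variable, then $|N|^s$ is free regular for every $s\ge 2$.

\item For $q>1$, the variable $\GG_c^{-q}$ is never FID, in contrast with the case $q=1$.

\item No lognormal law is FID for the additive free convolution. Indeed, a lognormal variable is the square of another one, which belongs to $\cH$ by \cite{Bond}, and its density vanishes at zero.

\end{itemize}

\subsection{Closure properties}

Multiplying an HCM density by $e^{-sx-s'/x}$ with $s,s'\ge 0$ does not change its phase. Inside $\cH$, free infinite divisibility is thus invariant under these exponential tiltings. Size-biasing of order $s$ adds $s$ to the phase. When it exists, $\hat X_s$ is therefore FID if and only if $\theta$ omits the interval $(-s-1/2,-s+1/2)$.

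The FID members of $\cH$ are not stable under independent products. By (\ref{Split}), the variable $T_{a,2r,r}$ is a multiple of $\GG_a\times\GG_{a+r}$, so that $\GG_a^{-1}\times\GG_{a+r}^{-1}$ is not FID although both factors are. On the other hand, the monotonicity of $\sqrt{x}f(x)$ is preserved by scale mixtures. Hence, if $X\in\cH$ is free regular, then so is $X\times Y$ for every independent $Y\in\cH$.

\subsection{Outside the class $\cH$}

Our results say nothing about $T_{a,b,r}$ for $b<r$, nor about $X_{m,\alpha}$ for $m>2\alpha$, since these variables do not belong to $\cH$. Nor do they contain the part of Theorem 3.1 in \cite{H16} dealing with arbitrary scale mixtures. In the Lemma, the HCM property serves to exclude the non-real zeros of $f'$, and this is lost by mixing. We do not know a criterion comparable to (\ref{Crit}) for the larger class of generalized Gamma convolutions.

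\end{document}
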